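# The critical Lorentz exponent in the Robin Talenti inequality: comparison, rigidity and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the $p$-Poisson problem with Robin boundary conditions, we enlarge the range of the Talenti-type comparison in $L^{pk,p}$, and of its rigidity theorem, for every $1<p<n$. We show that the exact range is $k\le \frac{n(p-1)}{(n-1)p}$ whenever $p\le3$ or $n-1\le(3+2\sqrt2)(p-1)$. This includes the Laplacian in every dimension, and every $p$ when $n\le12$. For all $n$ and $p$ we prove stability with the optimal power of the Fraenkel asymmetry. We also prove the pointwise comparison for the torsion function when the Robin parameter exceeds an explicit threshold.

## 1. Introduction and results

Let $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$ and $\beta>0$. Let $\Omega\subset\mathbb R^n$ be a bounded open Lipschitz set, not necessarily connected, and let $0\le f\in L^{p'}(\Omega)$, $f\not\equiv0$. Put $M=|\Omega|$ and let $\Omega^\sharp=B_R$ be the centred ball of volume $M$. We write $g^*$ and $g^\sharp$ for the decreasing and Schwarz rearrangements of $g$. Let $u,v\ge0$ be the weak solutions of

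$$
\begin{cases}-\Delta_pu=f&\text{in }\Omega,\\ |\nabla u|^{p-2}\partial_{\mathbf n}u+\beta u^{p-1}=0&\text{on }\partial\Omega,\end{cases}
\qquad
\begin{cases}-\Delta_pv=f^\sharp&\text{in }\Omega^\sharp,\\ |\nabla v|^{p-2}\partial_{\mathbf n}v+\beta v^{p-1}=0&\text{on }\partial\Omega^\sharp.\end{cases}
$$

Set $v_0=\min v$ and $\mu(t)=|\{u>t\}|$. We normalize the $L^{q,s}$ quasi-norm by

$$
\|u\|_{q,s}^s=\int_0^M u^*(m)^s\,d(m^{s/q})=s\int_0^\infty t^{s-1}\mu(t)^{s/q}\,dt .
$$

The Fraenkel asymmetry $\alpha(E)$ is the minimum of $|E\triangle B|/|E|$ over balls $B$ with $|B|=|E|$. We say that the data are *symmetric* if, for some $x_0$,

$$
\Omega=\Omega^\sharp+x_0,\qquad u(\cdot+x_0)=v,\qquad f(\cdot+x_0)=f^\sharp .
$$

### Previous results

Put

$$
k_1=\frac{n(p-1)}{(n-2)p+n},\qquad k_*=\frac{n(p-1)}{(n-1)p}.
$$

The inequality

$$
\|u\|_{pk,p}\le\|v\|_{pk,p}\tag{1}
$$

was obtained for $k\le k_1$ by Alvino, Nitsch and Trombetti [1] when $p=2$, and is stated in the same range for general $p$ by Amato, Gentile and Masiello [2]. These papers also compare the $L^{k,1}$ norms for $k\le k_*$. The main theorem of Masiello and Paoli [3] states that equality in (1), for some $k\le k_1$, forces symmetric data. The proofs in [2, 3] also use $k\le k_*$. This is automatic when $p\le n$. For $p>n$ it must be added to the statements, as Theorem 2 below shows.

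For $p=2$ and $k\le k_1=n/(3n-4)$, Amato, Barbato, Cito, Masiello and Paoli [4] bounded the deficit in (1) below by a multiple of $\alpha(\Omega)^2$. They conjectured that the exponent $2$ is optimal. For sharp stability in the Dirichlet problem, see [5].

For $f\equiv1$, the pointwise inequality $u^\sharp\le v$ is known when $p\le n/(n-1)$ [1, 2]. For $p=2$ and $n\ge3$ it is Open Problem 1 of [1]. Open Problem 2 there asks whether $\|u\|_{L^1}\le\|v\|_{L^1}$ for general $f$.

### New results

Let

$$
q_*=pk_*=\frac{n(p-1)}{n-1},\qquad \nu=\frac{p-1}{n-1},
$$

and for $s\ge p$ define

$$
\theta=\begin{cases}0&\text{if } s\ge 2p-3\ \text{ or }\ p\ge n,\\ \big(1+\nu-2\sqrt{(s-p+2)\nu}\,\big)_+&\text{otherwise.}\end{cases}
$$

**Theorem 1.** *Let $p\le s<\infty$ and $0<q\le \frac{s}{s+\theta}\,q_*$. Then*

$$
\|u\|_{q,s}\le\big\|\,v-c_0\,\alpha(\Omega)^2v_0\,\big\|_{q,s}.\tag{2}
$$

*In particular,*

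$$
\|v\|_{q,s}^s-\|u\|_{q,s}^s\ge c_0\,M^{s/q}v_0^s\,\alpha(\Omega)^2.\tag{3}
$$

*The constant $c_0\in(0,\frac14)$ depends only on $n,p,q,s$ if $q<q_*$. If $q=q_*$, it depends also on a positive lower bound for $\beta^{1/(p-1)}R$. Moreover, $\|u\|_{q,s}=\|v\|_{q,s}$ if and only if the data are symmetric.*

**Theorem 2.** *Let $0<q,s<\infty$.*

*(a) If $q>q_*$, there are a set $\Omega$ which is not a ball and a bounded $f>0$ such that $\|u\|_{q,s}>\|v\|_{q,s}$ for small $\beta$, and $\|u\|_{q,s}=\|v\|_{q,s}$ for some $\beta$.*

*(b) For every $\beta$ there are smooth convex sets $\Omega_\varepsilon$, converging to the unit ball, and data $f_\varepsilon>0$ such that $\alpha(\Omega_\varepsilon)\ge c\varepsilon$ and $\|v\|_{q,s}^s-\|u\|_{q,s}^s=O(\varepsilon^2)$, while $v_0$ stays bounded away from zero. Thus the exponent $2$ in (3) cannot be lowered.*

Taking $s=p$ gives the following improvement of the theorem of [3].

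**Corollary.** *Suppose that $p\le3$ or $n-1\le(3+2\sqrt2)(p-1)$; this holds for all $p$ if $n\le12$. Then (1) holds for all data if and only if $k\le k_*$. Likewise, equality in (1) forces symmetric data if and only if $k\le k_*$. For the remaining pairs $(n,p)$, comparison and rigidity hold for $k\le \frac p{p+\theta}k_*$. For every $p<n$ the new range is strictly larger than $k\le k_1$.*

Indeed, for $\nu<1$ we have $1+\nu-2\sqrt{2\nu}\le0$ exactly when $\nu\ge3-2\sqrt2$. Also $k_1=\frac{p}{p+1-\nu}k_*$, and $\theta<1-\nu$ when $p<n$. For the Laplacian, $n/(3n-4)$ is thus replaced by the optimal value $n/(2n-2)$.

**Theorem 3.** *(a) For all data and $0<|x|<R$,*

$$
u^\sharp(x)\le\max\Big\{v(x),\ v_0\,(R/|x|)^{\frac{n-1}{p-1}}\Big\}.
$$

*(b) Suppose that*

$$
\beta^{\frac1{p-1}}R\ \ge\ p'\,\frac{p^{1/q_*}-1}{1-p^{-p'/n}}.\tag{4}
$$

*If $f\equiv1$, then $u^\sharp\le v$, and equality in any norm $\|\cdot\|_{q,s}$ with $0<q,s<\infty$ forces symmetric data. If $p=2$, then $\|u\|_{L^1}\le\|v\|_{L^1}$ for every $f$.*

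Part (b) answers both problems of [1] under condition (4). For $p=2$ and $n=3$, that condition reads $\beta R\ge2^{5/3}$.

We do not settle those problems for smaller $\beta$. We also leave (1) open for $\frac p{p+\theta}k_*<k\le k_*$ when $n\ge13$ and $3<p<1+(3-2\sqrt2)(n-1)$.

The proofs start from Talenti's level-set method, as adapted to Robin conditions in [1, 2]. The new ingredients are a renormalization of the level $t$ by the boundary flux (Lemma 4) and a calibration of the resulting one-dimensional problem (Lemma 7).

### Quoted tools

Besides the Hardy–Littlewood inequality and the trace and coarea formulas in $BV$, we use the following results. Here $P(m)=n\omega_n^{1/n}m^{1-1/n}$ is the perimeter of a ball of volume $m$.

* **Quantitative isoperimetry** [8]: $\operatorname{Per}(E)\ge P(|E|)\,(1+\alpha(E)^2/C_n)$.
* **Talenti's theorem** [6]: $u^\sharp\le v$ for the corresponding homogeneous Dirichlet problems.
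* **Pólya–Szegő and Brothers–Ziemer** [7]: if $0\le g\in W^{1,p}(\mathbb R^n)$ has compact support, then $\|\nabla g^\sharp\|_p\le\|\nabla g\|_p$. If equality holds and $\nabla g^\sharp\ne0$ a.e. on $\{0<g^\sharp<\operatorname{ess\,sup}g\}$, then $g$ is a translate of $g^\sharp$.

## 2. A renormalized level-set inequality

Put

$$
\sigma=\frac1{p-1},\quad \tau=\frac1{q_*},\quad \delta=p\tau-1=(1-\nu)\tau,\quad F(m)=\int_0^mf^*,\quad F_0=F(M).
$$

Define

$$
z(m)=\int_m^M\frac{F(l)^\sigma}{P(l)^{p'}}\,dl,\qquad \ell(m)=-mz'(m),\qquad T_0(m)=\Big(\frac{F_0}{\beta P(m)}\Big)^\sigma .
$$

Integrating the radial equation gives

$$
v^*=v_0+z,\qquad v_0=T_0(M),\qquad T_0(m)=v_0(M/m)^\tau.\tag{5}
$$

Since $\ell$ is a constant multiple of $F^\sigma m^{-\delta}$,

$$
m^\delta\ell(m)\ \text{ is nondecreasing},\qquad \frac{\ell(m)}{T_0(m)}=\Big(\frac{\beta F(m)}{F_0}\Big)^{\sigma}\frac m{P(m)}\ \text{ is increasing}.\tag{6}
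$$

From now on $0<t<\operatorname{ess\,sup}u$, so that $\mu(t)>0$. Set $U_t=\{u>t\}$ and $Z(t)=z(\mu(t))$. Using the trace of $u$, set

$$
b(t)=\mathcal H^{n-1}(\partial\Omega\cap\{u>t\}),\qquad Q(t)=\beta\int_{\partial\Omega\cap\{u>t\}}u^{p-1}.
$$

Test the equation with $\varphi=\min\{(u-t)_+,h\}$ and let $h\downarrow0$. This gives

$$
\lim_{h\downarrow0}\frac1h\int_{\{t<u\le t+h\}}|\nabla u|^p=\int_{U_t}f-Q(t)\le F(\mu(t))-Q(t).
$$

The coarea formula for the zero extension of $\varphi$ gives

$$
\int_t^{t+h}\operatorname{Per}(U_r)\,dr=\int_{\{t<u\le t+h\}}|\nabla u|+\int_t^{t+h}b(r)\,dr,
$$

where perimeters are taken in $\mathbb R^n$. By Hölder's inequality, for a.e. $t$,

$$
\operatorname{Per}(U_t)\le\big(F(\mu)-Q\big)^{1/p}(-\mu')^{1/p'}+b.\tag{7}
$$

By the definition of $z$,

$$
F(\mu)^{1/p}(-\mu')^{1/p'}=P(\mu)\,(Z')^{1/p'}.\tag{8}
$$

Testing the equation with $1$ gives $\beta\int_{\partial\Omega}u^{p-1}=F_0$. Introduce

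$$
\kappa(t)=\Big(\frac\beta{F_0}\int_{\partial\Omega}\min\{u,t\}^{p-1}\Big)^{\sigma},\qquad \eta=\kappa^p,\qquad w(t)=\frac t{\kappa(t)},\qquad C=w-Z.
$$

The function $\kappa$ is locally Lipschitz and nondecreasing on $(0,\infty)$, with $0<\kappa\le1$ and $\kappa(0+)=0$. For a.e. $t$,

$$
b=\frac{F_0}\beta w^{2-p}\kappa',\qquad 1-\frac Q{F_0}=\kappa^{p-1}-\frac\beta{F_0}t^{p-1}b=\eta w'.\tag{9}
$$

In particular, $w$ is nondecreasing.

Call a continuous nonincreasing function $T:(0,M]\to(0,\infty)$ *admissible* if

$$
\frac{F_0}{\beta\operatorname{Per}(U_t)}\le T(\mu(t))^{p-1}\quad\text{for a.e. }t .
$$

By the isoperimetric inequality, $T_0$ is admissible.

**Lemma 4.** *If $T$ is admissible, then for a.e. $t$*

$$
\eta\,C'\le\frac{T(\mu)^{p-1}-w^{p-1}}{(p-1)w^{p-2}}\;\eta'.\tag{10}
$$

*Proof.* Since $F(\mu)\le F_0$, (9) gives

$$
F(\mu)-Q\le F(\mu)(1-Q/F_0)=F(\mu)\eta w'.
$$

Divide (7) by $\operatorname{Per}(U_t)\ge P(\mu)$. Using (8), (9) and Young's inequality, we get

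$$
1\le\kappa\,(w')^{1/p}(Z')^{1/p'}+T(\mu)^{p-1}w^{2-p}\kappa'\le\kappa\Big(\frac{w'}p+\frac{Z'}{p'}\Big)+T(\mu)^{p-1}w^{2-p}\kappa'.
$$

On the left, write $1=(\kappa w)'=\kappa w'+w\kappa'$. Then

$$
\frac\kappa{p'}\,C'\le\big(T(\mu)^{p-1}-w^{p-1}\big)w^{2-p}\kappa'.
$$

This is (10), because $\eta'/\eta=p\kappa'/\kappa$. ∎

The function $\mu$ need not be absolutely continuous, so we record how differential inequalities will be integrated. Call $h$ *tame* if $h(t)=\Psi(t,\mu(t))$, where $\Psi$ is locally Lipschitz on $(0,\infty)\times(0,M]$ and nondecreasing in its second variable. On each compact interval, $h(t)-Lt$ is then nonincreasing for some $L$. Hence $h$ is differentiable a.e. and

$$
h(t_2)-h(t_1)\le\int_{t_1}^{t_2}h'\,dt\qquad(t_1<t_2).\tag{11}
$$

For a constant $K$, the function $\max\{h,K\}$ is also tame. Its derivative is $h'$ a.e. on $\{h>K\}$ and $0$ a.e. elsewhere. The function $C$ is tame.

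**Lemma 5.** *If $T$ is admissible, then $C(t)\le\max_{[\mu(t),M]}(T-z)$ for every $t$.*

*Proof.* Fix $t_1$, let $K=\max_{[\mu(t_1),M]}(T-z)$, and suppose that $C(t_1)=K+\varepsilon$ with $\varepsilon>0$.

For $t\le t_1$, the inequality $C(t)>K$ implies $w(t)>T(\mu(t))$. By (10) and (11), $\max\{C,K\}$ is therefore nonincreasing on $(0,t_1]$. Thus $C\ge K+\varepsilon$ on this interval, and

$$
T(M)+\varepsilon\le T(\mu)+\varepsilon\le w\le w(t_1).
$$

Now (10) gives $C'\le-\varepsilon'(\log\eta)'$ a.e. on $(0,t_1)$, for some $\varepsilon'>0$. Since $\eta(0+)=0$, (11) yields $C(t)\to+\infty$ as $t\downarrow0$. This contradicts $C\le w\le w(t_1)$. ∎

## 3. A scalar inequality

In Sections 3 and 4, $q$ and $s$ are as in Theorem 1, so that $\gamma:=s/q\ge(s+\theta)\tau$. For $\lambda\ge0$ and $\rho>0$ define

$$
J(\lambda)=\int_0^\infty\Big(1+\lambda\int_0^xe^{\delta r}dr\Big)^{s-1}e^{-\gamma x}\,dx,
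$$

$$
H(\rho,\lambda)=\max\big\{s(\rho-\lambda),\ (p-1)\rho-(p-2)\lambda\big\}\,J(\lambda).
$$

Both functions are finite and continuous, because $\delta<\tau$.

**Lemma 6.** *$H(\tau,\lambda)<1$ for $0<\lambda\le\tau$, and $H(\tau,0)=q/q_*$.*

*Proof.* The second assertion follows from $J(0)=1/\gamma$. For the first, we may assume $\gamma=(s+\theta)\tau$, since $J$ decreases in $\gamma$. Put $\epsilon=\lambda/\tau\in(0,1]$, $a=1-\epsilon$, and

$$
Y(x)=1+\epsilon\int_0^xe^{(1-\nu)r}dr,\qquad j=\tau J(\lambda)=\int_0^\infty Y^{s-1}e^{-(s+\theta)x}dx .
$$

We must show

$$
1/j>sa\qquad\text{and}\qquad 1/j>1+(p-2)a.\tag{12}
$$

Note that $Y'=\epsilon+(1-\nu)(Y-1)$. Let $A>0$ be the mean of $Y-1$ for the probability density $j^{-1}Y^{s-1}e^{-(s+\theta)x}$. Integrating the derivative of $Y^se^{-(s+\theta)x}$ over $(0,\infty)$ gives

$$
1/j=sa+\theta+(s\nu+\theta)A.\tag{13}
$$

This proves the first inequality in (12). For the second we distinguish three cases.

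*Case 1: $a\le\nu$.* This is always the case if $p\ge n$. Here $Y'\le\epsilon Y$, so $Y\le e^{\epsilon x}$ and $1/j\ge1+(s-1)a$. This suffices if $a>0$. If $a=0$, then $Y<e^x$ for $x>0$, so $1/j>1$.

*Case 2: $a>\nu$ and $s\ge2p-3$.* From $Y<1+\epsilon(e^x-1)$ and the substitution $r=1-e^{-x}$,

$$
j<\int_0^1(1-ar)^{s-1}dr=\frac{1-(1-a)^s}{sa}\le\frac2{2+(s-1)a}.
$$

The last inequality says that $(1-a)^s(2+(s-1)a)-2+(s+1)a\ge0$. This expression vanishes at $a=0$, and its derivative in $a$ is

$$
(s+1)\big[1-(1-a)^{s-1}(1+(s-1)a)\big]\ge0 .
$$

Hence $1/j>1+\frac{s-1}2a\ge1+(p-2)a$.

*Case 3: $a>\nu$ and $s<2p-3$.* Now $Y'\ge\epsilon Y$. Integrating the derivative of $(Y-1)Y^{s-1}e^{-(s+\theta)x}$ gives

$$
0\ge\epsilon+(1-\nu)A+(s-1)\epsilon A-(s+\theta)A .
$$

Therefore

$$
A\ge\frac{\epsilon}{(s-1)a+\nu+\theta}>\frac\epsilon{sa+\theta}.
$$

Since $\frac{s\nu+\theta}{sa+\theta}\ge\frac\nu a$, we obtain $(s\nu+\theta)A>\nu/a-\nu$. By (13),

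$$
\frac1j-1-(p-2)a>\theta+(s-p+2)a+\frac\nu a-1-\nu\ge\theta+2\sqrt{(s-p+2)\nu}-1-\nu\ge0 .\qquad∎
$$

## 4. Proof of Theorem 1

### Step 1. An admissible function that detects the asymmetry

By (6) and the concavity of $F$,

$$
\ell/T_0\ge\lambda_0:=2^{-p'}\beta^\sigma R/n\qquad\text{on }[M/2,M].
$$

By Lemma 6 and compactness, there is $0<\xi\le\min\{1,\sigma\}$ such that, with $\bar\tau=\tau+\xi$,

$$
H(\tau,\lambda)<1\ \text{ for }0<\lambda\le\bar\tau,\qquad H(\bar\tau,\lambda)<1\ \text{ for }\lambda_0\le\lambda\le\bar\tau.\tag{14}
$$

The number $\xi$ depends only on $n,p,q,s$ and a lower bound for $\lambda_0$. If $q<q_*$, then $H(\tau,\cdot)<1$ on all of $[0,\tau]$, so $\xi$ can be chosen independently of $\lambda_0$.

Write $\alpha=\alpha(\Omega)\le2$ and $c_n=\min\{\frac18,\frac1{4C_n}\}$. Define

$$
m_1=\frac M{1+c_n\alpha^2}\ge\frac M2,\qquad T(m)=T_0(m)\min\{1,(m_1/m)^\xi\}.
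$$

We check that $T$ is admissible, using the standard propagation of asymmetry (see [9, Lemma 2.8] and [4]). If $U\subset\Omega$, enlarging an optimal ball for $U$ concentrically shows that

$$
M\alpha\le M\alpha(U)+2(M-|U|).
$$

If $\mu(t)>m_1$, then $M-\mu(t)\le c_n\alpha^2M\le\alpha M/4$, so $\alpha(U_t)\ge\alpha/2$. Consequently

$$
\operatorname{Per}(U_t)\ge P(\mu)(1+c_n\alpha^2)\ge P(\mu)\,(\mu/m_1)^{\xi(p-1)},
$$

which is the required inequality. If $\mu(t)\le m_1$, the isoperimetric inequality suffices.

The function $\rho(m)=-mT'(m)/T(m)$ equals $\tau$ for $m<m_1$ and $\bar\tau$ for $m>m_1$. Since $T\le T_0$, (14) gives, for $m\ne m_1$,

$$
H(\rho(m),\lambda)<1\qquad\text{whenever}\qquad \ell(m)/T(m)\le\lambda\le\bar\tau.\tag{15}
$$

By Bernoulli's inequality,

$$
T(M)=v_0(1+c_n\alpha^2)^{-\xi}\le v_0(1-c_0\alpha^2),\qquad c_0:=\xi c_n/2.\tag{16}
$$

### Step 2. The calibration

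For $0<m\le M$ and $c\in\mathbb R$ with $y:=c+z(m)>0$, define

$$
\Phi(m,c)=\int_0^m(c+z(l))^s\,d(l^\gamma),\qquad N(m,c)=\Phi(m,c)+\partial_c\Phi(m,c)\,\frac{T(m)^{p-1}-y^{p-1}}{(p-1)y^{p-2}}.
$$

The integral converges by (6), since $\gamma>s\max\{\delta,0\}$. Put $\Lambda=\Phi(M,T(M))$.

**Lemma 7.** *If $T(M)<c\le\max_{[m,M]}(T-z)$, then $N(m,c)<\Lambda$.*

*Proof.* We first compute at a general point $(m,c)$ with $y>0$. Set

$$
\lambda=\frac{\ell(m)}y,\qquad I=\int_0^\infty\Big(\frac{c+z(me^{-x})}y\Big)^{s-1}e^{-\gamma x}dx .
$$

By (6), $\frac d{dx}z(me^{-x})=\ell(me^{-x})\le\ell(m)e^{\delta x}$. Hence $0<I\le J(\lambda)$. Moreover,

$$
m\,\partial_m\Phi=\gamma m^\gamma y^s,\quad \partial_c\Phi=s\gamma m^\gamma y^{s-1}I,\quad m\,\partial_m\partial_c\Phi=s\gamma m^\gamma y^{s-1},\quad m\,\partial_my=-\lambda y .
$$

For $m\neq m_1$, differentiation therefore gives

$$
\frac{m\,\partial_mN}{\gamma m^\gamma y^s}=\Big[1-s(\rho-\lambda)I\Big]+\frac s{p-1}\Big(\frac{T^{p-1}}{y^{p-1}}-1\Big)\Big[1-\big((p-1)\rho-(p-2)\lambda\big)I\Big].\tag{17}
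$$

By (15), both square brackets are positive whenever $y\le T(m)$ and $\lambda\le\bar\tau$.

Next let $L(m)=\Phi(m,T(m)-z(m))$. The same formulas, evaluated at $y=T(m)$, give

$$
mL'(m)=\gamma m^\gamma T^s\big[1-s(\rho-\lambda)I\big].
$$

This is positive if $\lambda\le\bar\tau$, as just observed, and also if $\lambda>\bar\tau\ge\rho$. Thus $L(l)<L(M)=\Lambda$ for $l<M$.

Now take $(m,c)$ as in the statement. Let $l$ be the smallest point of $[m,M]$ with $T(l)-z(l)=c$. It exists by the intermediate value theorem, and $l<M$. We have

$$
N(l,c)=\Phi(l,c)=L(l)<\Lambda .
$$

If $T(m)\le c+z(m)$, then $N(m,c)\le\Phi(m,c)\le\Phi(l,c)$, and we are done.

Otherwise $m<l$ and $T>c+z$ on $[m,l)$. Comparing left derivatives at $l$ gives $\ell(l)\le\bar\tau\,(c+z(l))$. By (6), $r^{\bar\tau}\ell(r)$ is nondecreasing. So for $r\le l$,

$$
c+z(r)\ge\frac{\ell(l)}{\bar\tau}+\int_r^l\ell(x)\frac{dx}x\ge r^{\bar\tau}\ell(r)\Big(\frac{l^{-\bar\tau}}{\bar\tau}+\int_r^lx^{-\bar\tau-1}dx\Big)=\frac{\ell(r)}{\bar\tau}.
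$$

Thus $\lambda\le\bar\tau$ and $y\le T$ throughout $[m,l]$. By (17), $N(m,c)\le N(l,c)<\Lambda$. ∎

### Step 3. The inequality

Let $c(t)=\max\{C(t),T(M)\}$ and

$$
E(t)=\eta\,\Phi(\mu,c)-t^s\mu^\gamma=\int_0^{\mu(t)}\big[\eta(t)\,(c(t)+z(l))^s-t^s\big]\,d(l^\gamma).
$$

Since $s\ge p$ and $\kappa\le1$, for $l\le\mu(t)$ we have

$$
t^s=\kappa^sw^s\le\eta w^s\le\eta\,(c+z(l))^s .
$$

So the integrand is nonnegative. Also, $\max\{w(t)-z(m),T(M)\}$ is nondecreasing in $m$. It follows that $E$ is nonnegative and tame. Furthermore $E(0+)=0$, because $\eta(0+)=0$ and $c$ is bounded near $0$.

For a.e. $t$,

$$
E'+st^{s-1}\mu^\gamma=\eta'\Phi+\eta\,\partial_c\Phi\;c'+\big[\eta(c+Z)^s-t^s\big](\mu^\gamma)'\le\eta'\Phi+\eta\,\partial_c\Phi\;c'.
$$

On $\{C\le T(M)\}$ we have $c'=0$ a.e. On $\{C>T(M)\}$ we have $c+Z=w$ and $c'=C'$ a.e., so (10) applies. Hence

$$
E'+st^{s-1}\mu^\gamma\le\eta'\widehat N,\qquad \widehat N(t)=\begin{cases}\Phi(\mu(t),T(M))&\text{if }C(t)\le T(M),\\ N(\mu(t),C(t))&\text{if }C(t)>T(M).\end{cases}
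$$

By Lemmas 5 and 7, $\widehat N\le\Lambda$, with strict inequality wherever $\mu(t)<M$. Integrate using (11), $E\ge0$, $E(0+)=0$ and $\int\eta'\le1$. We obtain

$$
\|u\|_{q,s}^s\le\Lambda-\int_0^{\operatorname{ess\,sup}u}(\Lambda-\widehat N)\,\eta'\,dt\le\Lambda=\int_0^M(T(M)+z)^s\,d(m^\gamma).\tag{18}
$$

Together with (5) and (16), this proves (2). Inequality (3) follows from

$$
(z+v_0)^s-\big(z+(1-c_0\alpha^2)v_0\big)^s\ge v_0^s\big(1-(1-c_0\alpha^2)^s\big)\ge c_0\alpha^2v_0^s .
$$

### Step 4. Equality

Suppose $\|u\|_{q,s}=\|v\|_{q,s}$. By (3), $\alpha=0$, so the Lipschitz set $\Omega$ is a ball.

By (18), $\eta'=0$ a.e. on $\{\mu<M\}$. By (9), $b(t)=0$ for a.e. $t>t_0:=\operatorname{ess\,inf}u$. Thus the trace of $u$ is the constant $t_0$. The identity $\beta t_0^{p-1}P(M)=F_0$ gives $t_0=v_0$.

We finish by reducing to the Dirichlet problem, as in [3]. The functions $u-v_0$ and $v-v_0$ solve the Dirichlet problems with data $f$ and $f^\sharp$. Talenti's theorem gives $u^\sharp\le v$, and equality of the norms gives $u^\sharp=v$. By the Hardy–Littlewood inequality,

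$$
\int_\Omega|\nabla u|^p=\int_\Omega f\,(u-v_0)\le\int_{\Omega^\sharp}f^\sharp(v-v_0)=\int_{\Omega^\sharp}|\nabla u^\sharp|^p .
$$

So the zero extension of $u-v_0$ gives equality in the Pólya–Szegő inequality. Since $\nabla v\ne0$ for $0<|x|<R$, the Brothers–Ziemer theorem shows that $u$ is a translate of $v$. Then $f=-\Delta_pu$ is the same translate of $f^\sharp$. The converse is immediate. ∎

## 5. Proof of Theorem 3

**(a)** We have $m(T_0-z)'=\ell-\tau T_0$. By (6), this changes sign at most once, and only from negative to positive. So the maximum of $T_0-z$ on any compact interval is attained at an endpoint. Lemma 5 with $T=T_0$ now gives

$$
t\le w(t)\le\max\{v^*(\mu(t)),\,T_0(\mu(t))\}.\tag{19}
$$

If $t<u^*(m)$, then $\mu(t)\ge m$, so $t\le\max\{v^*(m),T_0(m)\}$. By (5), this proves (a).

**(b)** Let $f\equiv1$ and $m_2=M/p$. Then

$$
v_0=\Big(\frac R{n\beta}\Big)^\sigma,\qquad z(m_2)=\frac{R^{p'}}{p'n^\sigma}\big(1-p^{-p'/n}\big).
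$$

So (4) says exactly that $T_0(m_2)\le v^*(m_2)$. By the endpoint property in (a), $T_0\le v^*$ on $[m_2,M]$.

Consider the tame function $D(t)=t-v_0-Z(t)$. If $D(t)>0$, then (19) forces $\mu(t)<m_2$. Hence $t>v^*(m_2)\ge T_0(m_2)$, and

$$
\beta t^{p-1}\ge\frac{p\,m_2}{P(m_2)}\ge\frac{p\,\mu}{P(\mu)} .
$$

Put $x=b/P(\mu)$. Since $Q\ge\beta t^{p-1}b$, we get $0\le\mu-Q\le\mu(1-px)$. Thus $x<1$, and $\mu-Q\le\mu(1-x)^p$ by Bernoulli's inequality. Now (7), (8) and the isoperimetric inequality give

$$
(1-x)P(\mu)\le(1-x)P(\mu)(Z')^{1/p'} .
$$

Therefore $D'\le0$ a.e. on $\{D>0\}$. Since $D<0$ near $0$, (11) gives $D\le0$ everywhere. As in (a), this means $u^\sharp\le v$.

Equality of any of the Lorentz norms then gives $u^\sharp=v$, and Theorem 1 shows that the data are symmetric.

Finally, let $p=2$, let $f$ be arbitrary, and let $u_1,v_1$ be the solutions with datum $1$. By self-adjointness and the Hardy–Littlewood inequality,

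$$
\int_\Omega u=\int_\Omega fu_1\le\int_{\Omega^\sharp}f^\sharp u_1^\sharp\le\int_{\Omega^\sharp}f^\sharp v_1=\int_{\Omega^\sharp}v.\qquad∎
$$

## 6. Proof of Theorem 2

**(a)** We adapt the two-ball examples of [1]. Let $\Omega$ consist of two unit balls with disjoint closures. Take $f=1$ on the first and $f=\varepsilon\in(0,1)$ on the second.

On each ball, $u$ is the Dirichlet solution plus the constant $(f/(n\beta))^\sigma$. Likewise, $v$ is the Dirichlet solution plus $2^{-\tau}((1+\varepsilon)/(n\beta))^\sigma$. So the ratio $\|u\|_{q,s}/\|v\|_{q,s}$ is continuous in $\beta$, and

$$
\liminf_{\beta\to0}\frac{\|u\|_{q,s}}{\|v\|_{q,s}}\ge2^{\,\tau-1/q}(1+\varepsilon)^{-\sigma}.
$$

Since $1/q<\tau$, we can fix $\varepsilon$ so that the right side exceeds $1$.

As $\beta\to\infty$, $u$ and $v$ converge uniformly to the Dirichlet solutions $u_D$ and $v_D$, which satisfy $u_D^\sharp\le v_D$. On the centred unit ball, $v_D$ equals the Dirichlet torsion function of that ball plus a positive constant. Hence $\max u_D<\max v_D$, and the ratio tends to a limit smaller than $1$. It therefore equals $1$ for some $\beta$.

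**(b)** Let $g(r)=3-r^2$, and let $V(|x|)$ be the Robin solution on the unit ball with datum $g(|x|)$. Then $V$ is smooth with $V'<0$ on $(0,1]$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ near $1$. Let $\psi(\zeta)=\zeta_1^2-\zeta_2^2$ on $S^{n-1}$.

For small $\varepsilon$ and $0<r\le1$, let $K_r$ be the smooth convex body with support function $r+\varepsilon\chi(r)\psi$. It is the image of $\overline{B_r}$ under the diffeomorphism

$$
r\zeta\mapsto r\zeta+\varepsilon\chi(r)\big(\psi(\zeta)\zeta+\nabla_{S^{n-1}}\psi(\zeta)\big).
$$

Let $\Omega_\varepsilon=\operatorname{int}K_1$. Define $u=V(r)$ on $\partial K_r$ and $f=-\Delta_pu$. At the point of $\partial K_r$ with normal $\zeta$,

$$
\nabla u=\frac{V'(r)}{1+\varepsilon\chi'(r)\psi(\zeta)}\,\zeta .
$$

Since $\chi'(1)=0$, the function $u$ satisfies the Robin condition exactly. On $\partial K_r$ we have $f=g(r)+O(\varepsilon)>0$, and $f=g(r)$ if $r\le\frac12$.

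The quantities $|K_r|$ and $\int_{K_r}f=\int_{\partial K_r}|\nabla u|^{p-1}$ are smooth in $\varepsilon$. They are also even in $\varepsilon$, as one sees by exchanging $x_1$ and $x_2$. Thus, uniformly in $r$,

$$
|K_r|=|B_r|+O(\varepsilon^2),\qquad \int_{K_r}f=\int_{B_r}g+O(\varepsilon^2),
$$

with no error for $r\le\frac12$. Next, the bound $F(|K_r|)\le g(r)|K_r|+\int(f-g(r))_+$ gives

$$
0\le F(|K_r|)-\int_{K_r}f\le\int_{K_r}(g(r)-f)_++\int_{\Omega_\varepsilon\setminus K_r}(f-g(r))_+ .
$$

The integrands on the right are $O(\varepsilon)$. They vanish except on leaves $\partial K_{r'}$ with $r'\ge\frac12$ and $|r'-r|=O(\varepsilon)$. So the right side is $O(\varepsilon^2)$, and it is zero for $r\le\frac14$.

Formula (5) now gives, uniformly in $r$,

$$
v^*(|K_r|)=V(r)+O(\varepsilon^2)=u^*(|K_r|)+O(\varepsilon^2).
$$

Hence $v_0\to V(1)>0$ and $\|v\|_{q,s}^s-\|u\|_{q,s}^s=O(\varepsilon^2)$.

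Finally, $K_1$ has radial function $1+\varepsilon\psi+O(\varepsilon^2)$. So $|K_1\triangle B|\ge c\varepsilon$ for the centred ball $B$ of the same volume. Since $K_1=-K_1$, for every $x$ we have

$$
|B\triangle(B+x)|\le|(B-x)\triangle(B+x)|\le2|K_1\triangle(B+x)|.
$$

Thus $|K_1\triangle B|\le3|K_1\triangle(B+x)|$, which gives $\alpha(\Omega_\varepsilon)\ge c'\varepsilon$. ∎

Part (b) applies to all the Lorentz estimates of [4], and so confirms the optimality conjectured there.
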